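\documentclass{article}

\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand\fa{{\cal F}}
\newcommand\fd{{{\cal F}^{\le d}}}
\newcommand\ea{{\cal E}}
\newcommand\re{{\cal R}({\cal E})}
\newcommand\fp{{{\mathbf F}_p}}
\newcommand\rx{{\fp[\overline x]}}
\newcommand\rr{{\fp[\overline x, \overline r]}}

\newcommand\qed{\begin{flushright} {\bf q.e.d.} \end{flushright} }
\newcommand\prf{\noindent {\bf Proof :} }

\begin{document}

\title{Pseudo-solutions and random conflict pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\fa \subseteq \rx$ be a finite polynomial system that includes the Boolean axioms $x^2-x$. Kraj\'{\i}\v{c}ek proved that a degree $d$ refutation of $\fa$ in one of the extended Nullstellensatz systems ENS and UENS, with $S$ extension polynomials of a large enough accuracy $h$, excludes a $(d, h+\log S, S^{-1})$ pseudo-solution of $\fa$.

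We give a short proof of this theorem, with the original parameters, that needs from the refutation only its soundness. The proof rests on one observation:
\begin{itemize}
\item If the members of $\fa$ of degree at most $d$ have no common zero, then for any degree $d$ design a random polynomial of degree at most $1$ and a random polynomial of degree at most $d-1$ form a conflict pair with probability at least $3/8$.
\end{itemize}
It follows that such a system has no $(d, 3\log S, S^{-1})$ pseudo-solution for any $S \geq 1$, whether or not it has a refutation of small degree.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and variables $\overline x = x_1, \dots, x_N$. Throughout, $\fa \subseteq \rx$ is a finite set that includes $x_i^2-x_i$ for every $i \le N$. A set of polynomials is {\bf unsolvable} if its members have no common zero over $\fp$. The Nullstellensatz proof system NS of \cite{BIKPP} certifies that $\fa$ is unsolvable by writing $1$ as a combination of members of $\fa$ with polynomial coefficients. The systems ENS and UENS of \cite{BIKPRS} allow us to enlarge $\fa$ first by certain extension polynomials in new variables. Strong enough degree lower bounds for ENS would give size lower bounds for $\mbox{AC}^0[p]$-Frege proofs.

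Kraj\'{\i}\v{c}ek \cite{Kra24} proposed to obtain such bounds from {\em pseudo-solutions}. These are sets of linear maps that imitate the evaluation at a solution of $\fa$, and for which no shallow decision tree can reliably point to a product that the map fails to respect. His main theorem \cite[Thm.3.2]{Kra24} says that a low degree ENS- or UENS-refutation excludes pseudo-solutions with certain parameters.

The only earlier proof known to us is the original one; the sequel \cite{Kra26} quotes the theorem without proof. That argument is written out for ENS and it extracts a tree from the refutation. The extension variables are fixed one level at a time, so that most of the maps annihilate a factor of every extension polynomial. The tree then locates a non-vanishing term of the substituted refutation by binary search and inspects its factors.

\bigskip

We show that none of this construction is needed. A tree that tries random products succeeds for every unsolvable system, and the refutation serves only to tell us that the system is unsolvable. This handles ENS and UENS together and it lowers the height of the tree to $3 \log S$, independently of $p$ and of the accuracy.

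Testing a bilinear identity on random vectors is an old idea. It is the principle of Freivalds's test for matrix products \cite{Fre} and of the quadratic consistency test in the proof of the PCP theorem \cite{ALMSS}. That one factor of a violated product can be taken to be a variable is used already in \cite[L.4.3]{Kra24}. What appears to be new is that the random test alone proves the theorem.

\medskip

Section \ref{systems} recalls the two proof systems and verifies their soundness. Section \ref{pseudo} contains the theorem and its proof. In Section \ref{lower} we explain what the proof means for the lower bound problem. No result from the literature is used in the proofs.

\smallskip

\noindent
{\bf Notation}: $\log$ is the binary logarithm, $V_k$ is the $\fp$-vector space of polynomials in $\overline x$ of degree at most $k$, and $\fd := \fa \cap V_d$.

\section{Proof systems ENS and UENS} \label{systems}

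Let $\overline r$ be a tuple of new variables, the {\bf extension variables}.

\begin{definition}[\cite{BIKPRS}] \label{ext}
An {\bf extension polynomial of accuracy $h \geq 1$} is a member of $\rr$ of one of the forms
\begin{equation} \label{ens}
g_i \cdot \prod_{u \le h} \Bigl(1 - \sum_{j \le m} r_{uj}\, g_j\Bigr)\ , \mbox{ where } i \le m,
\end{equation}
or
\begin{equation} \label{uens}
\prod_{u \le h} (g_u - r_u)\ .
\end{equation}
In both cases the displayed extension variables are pairwise distinct, and none of them occurs in any of the displayed polynomials $g_1, g_2, \ldots \in \rr$.
\end{definition}

Let $\ea$ be a finite set of extension polynomials of accuracy $h$ and let $\re$ consist of $r^p - r$ for the extension variables $r$ of $\ea$. A {\bf refutation} of $\fa$ is a triple $(h, \ea, L)$, where $L$ is an identity
\begin{equation} \label{ref}
\sum_{f \in \fa \cup \ea \cup \re} c_f \cdot f\ =\ 1
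\end{equation}
with $c_f \in \rr$. Its {\bf degree} is the largest degree of a term $c_f f$.

In an {\bf ENS-refutation} the members of $\ea$ have the form (\ref{ens}) and are arranged in levels, cf. \cite[Def.2.1]{Kra24}. In a {\bf UENS-refutation} they have the form (\ref{uens}) and $|\ea| < \exp(h/p)$. We shall not use the levels: everything below holds for all refutations in the sense just defined.

The soundness of the two systems is known \cite{BIKPRS,Kra24}. We need a version that keeps track of the degree, so we include a proof. It is the counting argument of \cite[L.2.4 and L.3.3]{Kra24}, applied to one ordinary assignment.

\begin{lemma} \label{sound}
If $\fa$ has a degree $d$ refutation $(h,\ea,L)$ with $|\ea| \le \exp(h/p)$, then $\fd$ is unsolvable.
\end{lemma}

\prf
Suppose that $\overline a$ is a common zero of $\fd$. Set $\overline x := \overline a$ and give $\overline r$ uniformly random values from $\fp$.

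Consider $E \in \ea$ and condition on the values of all variables except $r_{1i}, \dots, r_{hi}$ in case (\ref{ens}), or except $r_1, \dots, r_h$ in case (\ref{uens}). This determines all $g_j$. Unless we are in case (\ref{ens}) with $g_i = 0$, when $E$ vanishes anyway, each of the $h$ factors indexed by $u$ is a non-constant affine function of its own remaining variable. So $E \neq 0$ with probability at most $(1-1/p)^h < \exp(-h/p)$.

By the union bound some values of $\overline r$ make all of $\ea$ vanish. The members of $\re$ and $\fd$ vanish too, and $c_f = 0$ for $f \in \fa \setminus \fd$. Thus (\ref{ref}) evaluates to $0=1$.
\qed

\section{Pseudo-solutions} \label{pseudo}

We follow the terminology of \cite[Sec.3]{Kra24}. A {\bf degree $d$ design} for $\fa$ is an $\fp$-linear map $\omega : V_d \rightarrow \fp$ such that $\omega(1)=1$, and $\omega(fg)=0$ whenever $f \in \fa$, $g \in V_d$ and $\deg(fg) \le d$. A {\bf conflict pair} for $\omega$ is a pair $g, g' \in V_d$ with $\deg(gg') \le d$ and
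$$
\omega(gg')\ \neq\ \omega(g)\,\omega(g')\ .
$$
A {\bf $(d,e)$-tree} is a $p$-ary decision tree $T$ of height at most $e$ whose inner nodes ask for the values $\omega(g)$ of polynomials $g \in V_d$. The label of the leaf reached by $\omega$ is $T(\omega)$. We say that $T$ {\bf errs} on $\omega$ if $T(\omega)$ is not a conflict pair for $\omega$.

\begin{definition}[{\cite[Def.3.1]{Kra24}}]
A non-empty finite set $\Omega$ of degree $d$ designs for $\fa$ is a {\bf $(d,e,\gamma)$-solution}, or a $(d,e,\gamma)$ pseudo-solution, of $\fa$ if every $(d,e)$-tree errs on at least a $\gamma$ fraction of $\Omega$.
\end{definition}

\begin{theorem}[{Kraj\'{\i}\v{c}ek \cite[Thm.3.2]{Kra24}}] \label{main}
Suppose that $\fa$ has an ENS- or a UENS-refutation $(h,\ea,L)$ of degree $d$, with $S := |\ea| \geq 1$.
\begin{enumerate}
\item If $\exp(h/p) \geq 2S^2$, then $\fa$ has no $(d, h+\log S, S^{-1})$-solution.
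\item If $h$ is the least accuracy with $\exp(h/p) \geq S^2$, then $\fa$ has no $(d, (2p+1)\log S, S^{-1})$-solution.
\end{enumerate}
\end{theorem}

We shall derive both parts from the following statement, which does not mention refutations.

\begin{theorem} \label{none}
If $\fd$ is unsolvable, then $\fa$ has no $(d, e, 2^{-e/3})$-solution, for any real $e \geq 0$.
\end{theorem}

The two proofs come after the next lemma.

\begin{lemma} \label{random}
Let $d \geq 1$, let $\fd$ be unsolvable and let $\omega$ be a degree $d$ design for $\fa$. Choose $\ell \in V_1$ and $g \in V_{d-1}$ uniformly and independently. Then $(\ell,g)$ is a conflict pair for $\omega$ with probability at least $3/8$.
\end{lemma}

\prf
Let $\rho$ be the rank of the bilinear form
$$
B(\ell,g)\ :=\ \omega(\ell g) - \omega(\ell)\,\omega(g)
$$
on $V_1 \times V_{d-1}$. The functional $B(\ell,\cdot)$ is non-zero with probability $1-p^{-\rho}$, and in that case $B(\ell,g) \neq 0$ with probability $1-p^{-1}$. The probability of a conflict is therefore $(1-p^{-\rho})(1-p^{-1})$. So it suffices to show that $\rho \geq 1$, which gives at least $4/9$ for $p \geq 3$, and that $\rho \geq 2$ if $p=2$.

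Put $a_i := \omega(x_i)$ and $y_i := x_i - a_i$. Then $\omega(y_i)=0$ and $B(y_i,g) = \omega(y_i g)$. Take $f \in \fd$ with $f(\overline a) \neq 0$ and expand it in monomials in $\overline y$. Its constant term is $f(\overline a)$, but $\omega(f)=0$. Hence $\omega$ is non-zero on some non-constant monomial in $\overline y$ of degree at most $d$. Pick such a monomial of the least degree. As it is not a single $y_i$, we can write it as $y_i y_j M$, and
$$
B(y_i, y_j M)\ =\ B(y_j, y_i M)\ =\ \omega(y_i y_j M)\ \neq\ 0\ .
$$
Thus $\rho \geq 1$.

If $p=2$, then $y_i^2 - y_i = x_i^2-x_i \in \fa$, and so by the minimality of the degree
$$
B(y_i, y_i M)\ =\ \omega(y_i^2 M)\ =\ \omega(y_i M)\ =\ 0\ .
$$
The values of $B$ on the rows $y_i, y_j$ and the columns $y_i M, y_j M$ form the invertible matrix $\left(\begin{smallmatrix} 0 & 1 \\ 1 & * \end{smallmatrix}\right)$. Thus $\rho \geq 2$.
\qed

\noindent
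{\bf Proof of Theorem \ref{none}.}
If $d=0$, then $\fa$ contains a non-zero constant and has no designs. So let $d \geq 1$, let $\Omega$ be a non-empty finite set of degree $d$ designs, and put $k := \lfloor e/2 \rfloor$.

Choose $k+1$ pairs $(\ell_t,g_t)$ independently as in Lemma \ref{random}. For a given $\omega$, the probability that none of them is a conflict pair is at most $(5/8)^{k+1}$. By averaging we can fix the pairs so that this happens for at most a $(5/8)^{k+1}$ fraction of $\Omega$.

The tree $T$ does the following for $t = 1, \dots, k$. It asks for $c := \omega(\ell_t)$ and then for $\omega((\ell_t-c)g_t)$. The second answer equals $\omega(\ell_t g_t) - \omega(\ell_t)\omega(g_t)$, and if it is non-zero, $T$ stops with the output $(\ell_t,g_t)$. If $T$ does not stop in any round, it outputs $(\ell_{k+1},g_{k+1})$.

The height of $T$ is $2k \le e$, and $T$ errs only if none of the $k+1$ pairs is a conflict pair. Since $(5/8)^3 < 1/4$, it errs on a fraction of $\Omega$ that is at most
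$$
(5/8)^{k+1}\ <\ (5/8)^{e/2}\ \le\ 2^{-e/3}\ .
$$
\qed

\noindent
{\bf Proof of Theorem \ref{main}.}
In both parts $\exp(h/p) \geq S^2 \geq S$, so $\fd$ is unsolvable by Lemma \ref{sound}. By Theorem \ref{none} there is no $(d, 3\log S, S^{-1})$-solution, and hence no $(d,e,S^{-1})$-solution with $e \geq 3\log S$. This covers both parts, because $h \geq 2p \ln S \geq 2 \log S$ and $2p+1 \geq 3$.
\qed

\section{Relation to the lower bound problem} \label{lower}

Theorem \ref{main} was meant to be used in the contrapositive: a pseudo-solution would show that refutations need a large degree. The proof above shows that the required pseudo-solutions do not exist.

\begin{corollary} \label{cor}
Let $\fa$ be unsolvable and let $d$ bound the degrees of its members. Then $\fa$ has no $(d,e,\gamma)$-solution with $\gamma > 0$ and $e \geq 3\log(1/\gamma)$. In particular, it has no $(d, h+\log S, S^{-1})$-solution if $S \geq 1$ and $\exp(h/p) \geq S^2$.
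\end{corollary}

\prf
We have $\fd = \fa$ and $\gamma \geq 2^{-e/3}$, so Theorem \ref{none} applies. For the last claim use again $h \geq 2\log S$.
\qed

The pigeonhole system of \cite[Sec.4]{Kra24} is unsolvable and has degree $2$. So for $d \geq 2$ neither the candidate sets of designs studied in \cite{Kra24,Kra26} nor any other sets have the parameters that Theorem \ref{main} calls for.

Problem 3.5 of \cite{Kra24} asks for $((\log n)^r, r\log n, n^{-r})$-solutions of unsolvable systems of constant degree. Here $\gamma = 2^{-e}$, which is outside the range of both Theorem \ref{main} and Corollary \ref{cor}. For $p \geq 11$ our argument still gives a negative answer. The probability in Lemma \ref{random} is then at least $(1-1/p)^2 > 3/4$, so the tree errs on a fraction of $\Omega$ smaller than $4^{-(k+1)} < 2^{-e}$. We make no claim about these particular parameters for $p \le 7$.

None of this decides whether ENS or UENS admit refutations of small degree. Our tree relies on the freedom to query arbitrary polynomials from $V_d$, whereas the tree in \cite{Kra24} takes its queries from the refutation. The original argument may therefore remain useful for a notion of pseudo-solution defined against a narrower class of trees.

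\end{document}
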